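\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\head{\large Commuting differential operators with polynomial coefficients\\ and general spectral curves}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
The commuting operators of Dixmier begin with powers of $\partial_x^2+x^3$. We study commutative subalgebras of rank $a$ in the Weyl algebra whose operators begin with powers of $\partial_x^a-x^b$, where $a,b\geqslant2$ are arbitrary coprime numbers. In genus one, infinitely many pairs $(a,b)$ are known to occur. We prove that a Brill--Noether general pointed curve of genus $g\geqslant 2$ admits only $\{a,b\}=\{2,3\}$. We also prove that a general pointed curve of genus $g\geqslant 2$ admits no pair at all. No bound on the rank or on the degrees of the coefficients is assumed.

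\head{Introduction}
Suppose that the operators
\[
L=\sum_{i=0}^{n}u_i(x)\partial_x^i,\qquad M=\sum_{i=0}^{m}v_i(x)\partial_x^i
\]
commute. By a theorem of Burchnall and Chaundy \cite{BC}, they satisfy a polynomial equation $R(L,M)=0$. More generally, a commutative algebra $B$ of such operators is the ring of functions on a projective curve $\Gamma$ that are regular outside one point $p$. The pair $(\Gamma,p)$ is the \emph{spectral curve} of $B$. The greatest common divisor of the orders of the operators in $B$ is the \emph{rank}.

Algebras of rank 1 are described by theta-functions \cite{K1,Mum}. Krichever \cite{K2} classified the algebras of higher rank, and Grinevich \cite{Gr} did the same for matrix operators. If the coefficients only have to be analytic near a point, then every smooth pointed curve occurs in every rank.

Much less is known when the coefficients are polynomials, that is, when $B$ lies in the Weyl algebra $A_1=\C[x][\partial_x]$. Dixmier \cite{Dix} found the first examples of genus 1. Mironov \cite{Mir} reached every genus $g$ by showing that
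\begin{equation}\label{mir}
L=(\partial_x^2+x^3+\alpha_2x^2+\alpha_1x+\alpha_0)^2+g(g+1)x
\end{equation}
commutes with an operator of order $4g+2$. Oganesyan found further scalar examples \cite{O1} and matrix examples \cite{O2} of rank 2. Mokhov \cite{Mo} obtained examples of arbitrary genus and rank. The basic questions are open: which curves occur, and what shape can the operators have?

These questions are related to the Dixmier conjecture through a conjecture of Berest (see \cite{MZ}). It predicts that the solutions in $A_1$ of a generic equation $R(L,M)=0$ form infinitely many $\mathrm{Aut}(A_1)$-orbits in genus 1, and finitely many in higher genus. Mironov and Zheglov \cite{MZ} showed that every elliptic curve is the spectral curve of a pair with $L=(\partial_x^2+V)^2+W$, where $V$ is a polynomial of any prescribed degree $\geqslant3$. Davletshina and Mironov \cite{DM} found infinitely many orbits for the generic equation $M^2=L^5+\dots$ as well.

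There are few results in the negative direction. Makar-Limanov \cite{ML} proved that algebras of rank 1 in $A_1$ have rational spectral curves. Oganesyan \cite{O1} excluded the operators $(\partial_x^2+\alpha x^n)^2+\beta x^{n-2}$ with $n>6$. He suggested that for fourth order operators $(\partial_x^2+V)^2+W$ the degree of $V$ is at most 6 once $g>1$.

In this paper we obtain restrictions that hold in all ranks at once. We treat the algebras whose Newton polygon is, like Dixmier's, a triangle with coprime sides. We show that the freedom found by Mironov and Zheglov disappears on Brill--Noether general curves of genus $g\geqslant2$, where only Dixmier's triangle survives. It follows that a general pointed curve of genus $g\geqslant 2$ is not the spectral curve of any algebra in this class. To our knowledge, no curve had previously been excluded for an infinite class of Newton polygons of unbounded rank. We do not settle the problem for other Newton polygons.

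\head{Commuting operators of coprime type}
Let $a,b\geqslant2$ be coprime. Give $x$ the weight $a$ and $\partial=\partial_x$ the weight $b$. The \emph{leading form} of an element of $A_1$ is the sum of its terms of highest weight, regarded as a polynomial in $x$ and $y=\partial$. Put $h=y^a-x^b$.

We say that a commutative algebra $B\subset A_1$ has \emph{type $(a,b)$} if it has rank $a$ and contains an operator
\[
L=(\partial^a-x^b)^m+\text{terms of lower weight},\qquad m\geqslant1 .
\]
Any other nonzero coefficient of $x^b$ can be reduced to this one by rescaling $x$. Throughout the paper the spectral curve is nonsingular of genus $g\geqslant1$, so that $B=\mathcal O(\Gamma\setminus p)$.

The leading forms of commuting operators are proportional to rational powers of each other \cite{Dix}, and $h$ is irreducible. Hence every $f\in B$ has leading form $\mathrm{const}\cdot h^n$ and order $an$. Since the rank is $a$, the number $n$ is the pole order of $f$ at $p$.

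Let $\cL$ be a line bundle on $\Gamma$. Let $n_0<n_1<\dots$ be the pole orders at $p$ of its rational sections that are regular on $\Gamma\setminus p$, zeros being counted as negative. By the Riemann--Roch theorem there is an $e$ such that $n_i=i+e$ for large $i$. The numbers
\[
\lambda_{i+1}=i+e-n_i,\qquad i\geqslant 0,
\]
form a partition $\lambda(\cL)$, which depends only on the restriction of $\cL$ to $\Gamma\setminus p$. We use its size and its total content,
\[
|\lambda|=\sum_i\lambda_i,\qquad c(\lambda)=\sum_{i}\sum_{j=1}^{\lambda_i}(j-i).
\]
For bundles of degree $g-1$, the size is the vanishing order of the theta-function in the KP direction \cite{SW}.

We call $(\Gamma,p)$ \emph{Brill--Noether general} if $|\lambda(\cL)|\leqslant g$ for all $\cL$. The number $g-|\lambda|$ is the pointed Brill--Noether number. So, by the theorem of Eisenbud and Harris \cite[Theorem 1.1]{EH}, such curves form a dense Zariski open subset of $\mathcal M_{g,1}$. See \cite{Pf} for the language of partitions and \cite{FT} for explicit examples.

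\stm{Theorem 1.} \emph{Let $B$ have type $(a,b)$ with $\{a,b\}\neq\{2,3\}$. Then $c(\lambda(\cL))=0$ for every line bundle $\cL$ on the spectral curve for which $|\lambda(\cL)|$ is maximal.}

\stm{Theorem 2.} \emph{If a Brill--Noether general pointed curve of genus $g\geqslant2$ is the spectral curve of an algebra of type $(a,b)$, then $\{a,b\}=\{2,3\}$.}

\stm{Theorem 3.} \emph{Let $g\geqslant2$. The Brill--Noether general pointed curves that are spectral curves of algebras of some type $(a,b)$ lie in a subvariety of $\mathcal M_{g,1}$ of dimension at most $g+1<3g-2$. In particular, no point of a certain dense Zariski open subset of $\mathcal M_{g,1}$ is the spectral curve of an algebra of any type $(a,b)$.}

\stm{Remark.} Theorems 2 and 3 are false for $g=1$, because by \cite{MZ} every elliptic curve admits all types $(2,b)$. So, for coprime types and a general marked point, there is a dichotomy between genus one and higher genus of the kind Berest expected. We do not prove his conjecture about orbits. Nor do we prove Oganesyan's conjecture: on a hyperelliptic curve with a Weierstrass point the largest partition is $(g,g-1,\dots,1)$, and its content is zero.

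\stm{Example 1.} Let $B$ have rank 2 and contain an operator $L=\partial^{2m}+mV(x)\partial^{2m-2}+\dots$ with polynomial coefficients. Choose the weights so that the leading form of $L$ contains $y^{2m}$ and at least one other term. This form is the $m$-th power of a quadratic polynomial in $y$, so it equals $(y^2+\gamma x^{\deg V})^m$. Thus $B$ has type $(2,\deg V)$ whenever $\deg V\geqslant 3$ is odd. On a Brill--Noether general curve of genus $g\geqslant2$ this forces $\deg V=3$, as in \eqref{mir}.

\stm{Example 2.} Let $\Gamma$ have genus 2 or be a smooth plane quartic. A bundle of degree $g-1$ has at most one section. If it has one, its partition is the hook $(i+1,1^j)$, where $i$ and $j$ are the multiplicities of $p$ in the divisors of $\cL$ and $K_\Gamma\otimes\cL^{-1}$. The content vanishes only for $i=j$. By Theorem 1, a type other than $(2,3)$ and $(3,2)$ can occur only if $p$ is a Weierstrass point in genus 2, or a hyperflex of the quartic.

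\medskip
The idea of the proof is as follows. At $x=\infty$ the algebra $B$ is conjugate to an algebra of rank 1, and the latter determines a line bundle $\cL$. A Wronskian computation shows that $|\lambda(\cL)|$ is maximal. It also shows that any other maximal bundle is reached by a Darboux transformation with polynomial coefficients. A residue identity then shows that such a transformation preserves the content.

We use the classical rank 1 theory \cite{K1,Mum}, Fuchs' relation, and a version of Adler's trace \cite{Ad}. The role of the content was suggested by the relation between partitions and Calogero--Moser matrices in \cite{Wi}.

\head{Normal form at infinity}
Put
\[
d=a+b,\qquad s=ab-a-b .
\]
Then $s$ and $d$ are coprime, and $s=1$ only for $\{a,b\}=\{2,3\}$. Every integer greater than $s$ is the weight of a monomial $x^i\partial^j$.

Consider the rings
\[
\mathcal D=\C[\theta]((u))\subset\mathcal P=\C((\theta^{-1}))((u))
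\]
of series $\sum_{j\geqslant j_0}u^jX_j(\theta)$, with the multiplication rule $X(\theta)u=uX(\theta+1)$. The ring $\mathcal D$ acts on $\C((u))$ by $\theta=u\frac{d}{du}$. For monic polynomials $X,Y$ of degrees $i,e$ we have
\begin{equation}\label{com}
[u^jX(\theta),u^lY(\theta)]=u^{j+l}\big((li-je)\theta^{i+e-1}+\text{lower powers of }\theta\big).
\end{equation}

Give $u^j\theta^i$ the weight $di-j$. If the weights of the terms of $X\in\mathcal P$ are bounded above, let $\wt X$ be the largest of them. The \emph{symbol} of $X$ is the sum of the terms of this weight. We regard it as a commutative series in $u$ and $v=u^d\theta$. Symbols multiply, and
\[
\wt[X,Y]\leqslant\wt X+\wt Y-d .
\]
If the lowest term $u^{j_0}X_{j_0}$ has the same weight as $X$, the geometric series shows that $X^{-1}$ has weight $-\wt X$ and the inverse symbol.

For a polynomial $\sigma=-au^{-d}+\dots+\sigma_0\in\C[u^{-1}]$ of degree $d$, define a homomorphism $\rho:A_1\to\mathcal D$ by
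\[
\rho(x)=u^{-a},\qquad \rho(\partial)=-\tfrac1a u^a(\theta+\sigma).
\]
This is the substitution $x=u^{-a}$ followed by conjugation with the formal exponential $\Phi$ satisfying $\theta\Phi=\sigma\Phi$. The map $\rho$ preserves weights. On leading forms it acts by
\begin{equation}\label{sym}
x\mapsto u^{-a},\qquad y\mapsto u^{-b}\Big(1-\frac va\Big),\qquad
h\mapsto-u^{-ab}v\Big(1-\frac{a-1}{2a}v+\dots\Big).
\end{equation}
Note that $u^{-ab}v=u^{-s}\theta$. Finally, put
\[
t=u^s,\qquad \vartheta=t\partial_t=\theta/s,\qquad \mathbb F=\C((u)).
\]

\stm{Lemma 1.} \emph{There are $\sigma$ and $U\in1+u\,\C[\theta][[u]]$ such that the homomorphism $X\mapsto\widetilde X=U^{-1}\rho(X)U$ has the following properties.}

1) \emph{If $f\in B$ has pole order $n$, then $\widetilde f\in t^{-n}\C[\theta][[u]]$. Moreover, $\widetilde f$ is an operator of order $n$ in $\mathbb F[\partial_t]$ with constant leading coefficient. For some nonconstant $f_0\in B$, the next coefficient of $\widetilde f_0$ is zero.}

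2) \emph{Weights are preserved. The leading form $h$ goes to the symbol $-u^{-s}\theta$. A monomial of weight $w$ goes to $u^{-w}(1+O(v))$, and $xy$ goes to}
\begin{equation}\label{kappa}
u^{-d}(1+\kappa v+\dots),\qquad \kappa=\frac{a-b}{2ab-a-b}\neq0 .
\end{equation}

\stm{Proof.} \emph{Step 1: choice of $\sigma$.} Let $f\in B$ have pole order $n$. By \eqref{sym}, every term $u^j\theta^i$ of $\rho(f)$ satisfies $di-j\leqslant n(d+s)$. Equality is possible only for $i\geqslant n$, and the term $u^{-sn}\theta^n$ is present. We want all terms to have $j\geqslant-sn$. For $i\geqslant n$ this is automatic.

Choose finitely many elements of $B$ whose pole orders generate the semigroup of all pole orders. Suppose that some of them have terms with $j<-sn$. Let $\mu$ be the largest of the ratios $(-sn-j)/(n-i)$ for these terms. Then $0<\mu<d$. Grade the monomials by $\mu i-j$.

Every $f\in B$ of pole order $n$ is a linear combination of products of the chosen elements, each product having pole order at most $n$. So the top part of $\rho(f)$ for this grading has degree $n(\mu+s)$. It is proportional to a polynomial
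\[
Q_n=u^{-sn}\theta^n+\text{lower powers of }\theta ,
\]
which depends only on $n$. Since $\mu>0$, top parts multiply as commutative polynomials, and $Q_{n+n'}=Q_nQ_{n'}$. The pole orders have no common divisor, so unique factorization gives
\[
Q_n=Q^n,\qquad Q=u^{-s}(\theta-\gamma u^{-\mu}),\qquad\gamma\neq0 .
\]
In particular $\mu$ is an integer. Adding $\gamma u^{-\mu}$ to $\sigma$ turns $Q$ into $u^{-s}\theta$ and so decreases $\mu$. After finitely many steps we have, for all $f\in B$,
\begin{equation}\label{shape}
\rho(f)=u^{-sn}\sum_{j\geqslant0}u^jF_j(\theta),\qquad \deg F_0=n,\qquad \deg F_j\leqslant n+j/d .
\end{equation}

\emph{Step 2: choice of $U$.} Fix $f_0\in B$ of pole order $m>0$. Changing $\sigma_0$ shifts $\theta$ by a constant. So we may assume that the lowest term $u^{-sm}F_0$ of $\rho(f_0)$, written as an operator in $\partial_t$, does not contain $\partial_t^{m-1}$.

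Let $Y=\gamma u^j\theta^e$ with $j\geqslant1$ and $e\geqslant0$. Conjugation by $\exp Y$ does not change $F_0,\dots,F_{j-1}$. By \eqref{com}, it adds to $F_j$ a polynomial of degree $m+e-1$, whose leading coefficient is proportional to $\gamma m(j+se)$. Hence we can successively reduce $F_1,F_2,\dots$ to degree at most $m-2$.

By \eqref{shape}, we only need $Y$ with $e-1\leqslant j/d$, that is, with $\wt Y\leqslant d$. Conjugation by such $\exp Y$ preserves weights and preserves the form \eqref{shape}. The product of all these exponentials converges $u$-adically to an element $U$, and $\widetilde f_0$ has the form required in 1).

\emph{Step 3: the other operators.} Write $\widetilde f$ in the form \eqref{shape}. Suppose that $j\geqslant1$ is the least index with $e=\deg F_j\geqslant n$. Consider the coefficient of $u^{j-s(m+n)}$ in $[\widetilde f_0,\widetilde f]$. The lowest term of $\widetilde f_0$ contributes a polynomial of degree exactly $m+e-1$, because $m(j+s(e-n))\neq0$ in \eqref{com}. The other terms contribute polynomials of degree at most $m+n-3$. This contradicts commutativity. So $\deg F_j<n$ for all $j\geqslant1$, and 1) is proved.

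\emph{Step 4: symbols.} Only the elements $Y$ of weight exactly $d$ change symbols. They have the form $\gamma u^{-d}v^e$ with $e\geqslant2$, and they multiply a symbol by $1+O(v^{e-1})$. Let $\gamma$ now denote the coefficient used for $e=2$. By \eqref{com}, conjugation by $U$ acts as
\[
u^{-w}v^i(1+\beta v+\dots)\ \mapsto\ u^{-w}v^i\big(1+(\beta+\gamma(2w-di))v+\dots\big).
\]
The symbol of $\widetilde f_0$ is proportional to $(u^{-s}\theta)^m$, so $h$ goes to $-u^{-s}\theta$. Comparing with \eqref{sym}, we get $\gamma(2ab-d)=(a-1)/2a$. For $xy$ we have $w=d$, $i=0$ and $\beta=-1/a$. Therefore
\[
\kappa=-\frac1a+\frac{d(a-1)}{a(2ab-d)}=\frac{a-b}{2ab-d}.
\]
\textbf{Lemma 1 is proved.}

\stm{Lemma 2.} \emph{For all $f\in B$ the coefficients of $\widetilde f$ lie in $\C((t))$.}

\stm{Proof.} We use the construction of Krichever and Mumford \cite{K1,Mum} over the differential field $\mathbb F$. Let $\mathbb F$ act on $\mathbb F[\partial_t]$ from the left, and let $B$ act from the right. This gives a torsion free $\mathbb F\otimes B$-module of rank 1. Together with the filtration by order, it defines a line bundle $\mathcal N$ on $\Gamma_{\mathbb F}$ whose global sections are the operators of order zero.

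Left multiplication by $\partial_t$ is a connection on $\mathcal N$ along $d/dt$, regular outside $p$. Its polar part at $p$ is $k$. Here $k^{-1}$ is a local parameter, defined over $\C$, such that $f$ and $\widetilde f$ have the same leading coefficients in $k$ and in $\partial_t$. Hence the $t$-derivative of the point $[\mathcal N]\in\operatorname{Pic}(\Gamma)(\mathbb F)$ is, up to sign, the constant vector $[k]\in H^1(\Gamma,\mathcal O)$.

The components of $\operatorname{Pic}(\Gamma)$ are projective, so $[\mathcal N]$ extends to an arc over $\C[[u]]$. In flat coordinates centred at the origin of this arc, it equals $\pm t[k]$. Thus $[\mathcal N]$ is invariant under the substitution $\varepsilon:u\mapsto\zeta u$, where $\zeta^s=1$.

So the embeddings $f\mapsto\widetilde f$ and $f\mapsto\varepsilon(\widetilde f)$ define isomorphic line bundles. Normalize the isomorphism so that it takes $1$ to $1$. The two connections then differ by a function on $\Gamma_{\mathbb F}$ with at most a simple pole at $p$. Since $g\geqslant1$, this function is an element $\eta\in\mathbb F$. It follows that $\varepsilon(\widetilde f)$ is obtained from $\widetilde f$ by the substitution $\partial_t\mapsto\partial_t+\eta$. The second coefficient of $\widetilde f_0$ is zero, so $\eta=0$.
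\textbf{Lemma 2 is proved.}

\medskip
After rescaling $f$ we can now write
\[
\widetilde f=t^{-n}\big(P_n(\vartheta)+t(\dots)\big).
\]
Here $P_n$ is a monic polynomial of degree $n$, and it depends only on the pole order $n$ of $f$. Let $R_n$ be its set of roots, counted with multiplicity.

\stm{Lemma 3.} \emph{There is a line bundle $\cL$ on $\Gamma$ with the following properties. Put $\lambda=\lambda(\cL)$ and $\cS=\{i-\lambda_{i+1}:i\geqslant0\}$.}

1) \emph{$R_n=\cS\setminus(\cS+n)$.}

2) \emph{For each $q\in\Gamma\setminus p$ there is a nonzero $\psi_q\in\C((t))$ with $\widetilde f\psi_q=f(q)\psi_q$ for all $f\in B$.}

3) \emph{Let $D$ consist of $m$ distinct points of $\Gamma\setminus p$, and put $\lambda'=\lambda(\cL(-D))$. Let $V_D$ be the span of the $\psi_q$ with $q\in D$. Then the orders in $t$ of the nonzero elements of $V_D$ form the set}
\[
E_D=\cS\setminus\{m+i-\lambda'_{i+1}:i\geqslant0\}.
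\]

\stm{Proof.} Multiplying lowest terms gives $R_{n+n'}=R_{n}\sqcup(R_{n'}+n)$. Let $\nu(z)$ be the multiplicity of $z$ in
\[
\bigcup_l R_{ln}=\bigsqcup_{l\geqslant0}(R_n+ln).
\]
This number does not depend on $n$, and the multiplicity of $z$ in $R_n$ equals $\nu(z)-\nu(z-n)$.

For large $\operatorname{Re}z$, the function $\nu$ has two coprime periods, so it is constant on each class modulo $\Z$. These constants add up to $1$, because $R_n$ has $n$ elements. Also $\nu(z+n)\geqslant\nu(z)$. Hence $\nu$ is the indicator function of a set
\[
\cS=\{\epsilon+i-\lambda_{i+1}:i\geqslant0\}
\]
for some $\epsilon\in\C$ and some partition $\lambda$. We have $\cS+n\subset\cS$ and $R_n=\cS\setminus(\cS+n)$. The elements of $R_n$ add up to $n\epsilon+n(n-1)/2$. The normalization of $\widetilde f_0$ therefore gives $\epsilon=0$.

Now extend the field of constants to $\C(\Gamma)$. The algebra $\widetilde B$ has rank 1, so the operators $\widetilde f-f$ have a greatest common right divisor of order 1. This divisor has a regular singularity at $t=0$, because the operators $\widetilde f-f$ do. Its exponent belongs to $R_n\subset\Z$. So there is a common eigenfunction
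\[
\psi=\sum_jw_jt^j\in\C(\Gamma)((t)),\qquad \widetilde f\psi=f\psi .
\]
Let $W_j$ be the $\C$-span of the $w_i$ with $i\leqslant j$. For $f$ of pole order $n$, the eigenvalue equation gives
\begin{equation}\label{rec}
P_n(j+n)\,w_{j+n}\equiv fw_j\pmod{W_{j+n-1}} .
\end{equation}
Taking $n$ large and $j+n=i$, we see that $w_i\in W_{i-1}$ for $i\notin\cS$. On the other hand, $P_n(j+n)\neq0$ for $j\in\cS$.

Let $\pi(w)$ denote the pole order of $w$ at $p$. By \eqref{rec}, the numbers $\pi(w_j)-j$ attain a maximum $\delta$, and they do so at some $j_1\in\cS$. Applying \eqref{rec} with $j=j_1$, we get $\pi(w_j)=j+\delta$ for all large $j$. Applying \eqref{rec} with large $n$, we get the same equality for all $j\in\cS$.

Thus $W=\bigcup W_j$ is a $B$-submodule of $\C(\Gamma)$ with basis $\{w_j\}_{j\in\cS}$ and with pole orders $\cS+\delta$. It is finitely generated, so it is the module of sections over $\Gamma\setminus p$ of a line bundle $\cL$, and $\lambda(\cL)=\lambda$.

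To obtain $\psi_q$, divide $\psi$ by a local generator of $W$ and evaluate at $q$. A number $j$ is the order of an element of $V_D$ exactly when $w_j|_D\notin W_{j-1}|_D$. This means that $j\in\cS$ and that no element of $W$ vanishing on $D$ has pole order $j+\delta$. The elements vanishing on $D$ form a subspace of codimension $m$. So their pole orders are $\delta+m+i-\lambda'_{i+1}$, and 3) follows.
\textbf{Lemma 3 is proved.}

\medskip
Note that
\[
\sum_{i\geqslant0}\big((i-\lambda_{i+1})^2-i^2\big)=2c(\lambda)+|\lambda| .
\]
So, if $m$ is a pole order in $B$, Lemma 3 gives
\begin{gather}
\sum_{j\in E_D}j-\sum_{j\in R_m}j=|\lambda'|-|\lambda|,\label{m1}\\
\sum_{j\in E_D}j^2-\sum_{j\in R_m}j^2=2\big(c(\lambda)-c(\lambda')\big)\qquad\text{if }|\lambda'|=|\lambda|.\label{m2}
\end{gather}

\head{Proofs of Theorems 1, 2 and 3}
From now on $D$ consists of $m\geqslant2g+1$ distinct points of $\Gamma\setminus p$. Every line bundle on $\Gamma\setminus p$ is isomorphic to $\cL(-D)$ for such a $D$. Both $m$ and $m+1$ are pole orders of elements of $B$.

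\stm{Lemma 4.} \emph{We have $|\lambda'|\leqslant|\lambda|$. If equality holds, there is an operator $G\in A_1$ with leading form $h^m$ such that $\widetilde GV_D=0$. Moreover, $\sigma_0$ is a rational number.}

\stm{Proof.} Let $G\in\C(x)[\partial]$ be the monic greatest common right divisor of the operators $f\in B$ that vanish on $D$. The ring $\C(x)[\partial]$ is a projective module of rank $a$ over the Dedekind ring $\C(x)\otimes B$. Hence $G$ has order $am$.

The operator $G$ divides a monic operator with polynomial coefficients, so all its solutions are entire. Their Wronskian $\mathrm{Wr}$ is entire and has a rational logarithmic derivative. Therefore
\[
\mathrm{Wr}=\tau(x)e^{r(x)}
\]
with polynomials $\tau$ and $r$. The degree of $\tau$ is the coefficient of $1/x$ in the expansion of $\mathrm{Wr}'/\mathrm{Wr}$ at infinity.

We compute this coefficient from formal solutions. Choose a basis of $V_D$ whose elements have orders $j\in E_D$. Applying $\Phi U$ to it, we get $m$ formal solutions
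\[
\Phi\,u^{sj}(1+O(u))
\]
of $G$. Their conjugates under $u\mapsto\zeta u$, $\zeta^a=1$, give $am$ solutions. Since $a$ and $b$ are coprime, the logarithmic derivatives of the $a$ conjugates of $\Phi$ have distinct leading terms $\zeta^{-b}u^{-b}$.

Now factor $G$ into first order operators, one solution at a time. For two solutions $y_1,y_2$ we have
\[
(\partial-y_1'/y_1)\,y_2=(y_2'/y_2-y_1'/y_1)\,y_2 .
\]
The factor on the right has order $-b$ in $u$ if $y_1$ and $y_2$ belong to different conjugates of $\Phi$. It has order $a$ if they belong to the same one. So the exponents are shifted by integers that do not depend on $E_D$. Adding up the first order factors, we obtain
\[
\deg\tau=C-m\sigma_0-s\sum_{j\in E_D}j ,
\]
where $C\in\mathbb Q$ depends only on $a,b,m$.

If $D$ is the divisor of zeros of some $f\in B$, then $G$ is proportional to $f$, $\tau$ is constant, and $E_D=R_m$. This shows that $\sigma_0$ is rational. Together with \eqref{m1}, it gives for every $D$
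\[
\deg\tau=s\,(|\lambda|-|\lambda'|).
\]
Hence $|\lambda'|\leqslant|\lambda|$.

In the case of equality, $\mathrm{Wr}$ has no zeros. The coefficients of $G$ are then both entire and rational, so $G\in A_1$. Take a nonzero $f\in B$ vanishing on $D$. Since $G$ is monic, $f=QG$ with $Q\in A_1$. So the leading form of $G$ divides a power of $h$. As $G$ is monic of order $am$, this form is $h^m$. Finally, $G$ annihilates $\Phi UV_D$, which means that $\widetilde GV_D=0$.
\textbf{Lemma 4 is proved.}

\medskip
For $X\in\mathcal P$, let $\Tr X$ be the coefficient of $u^0\theta^{-1}$. The residue of a series in $\theta^{-1}$ does not change under shifts of $\theta$. Therefore $\Tr XY=\Tr YX$.

\stm{Lemma 5.} \emph{$\Tr\widetilde X\widetilde f^{-1}=0$ for all $X\in A_1$ and all nonzero $f\in B$.}

\stm{Proof.} Conjugation by $U$ preserves $\Tr$. So we work with $\rho$ and omit it from the notation. Let $\mathcal A\subset\mathcal P$ be the ring generated by $A_1$ and $f^{-1}$. We show that $\Tr$ vanishes on $\mathcal A$.

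In the expansion
\[
f^{-1}X=Xf^{-1}-[f,X]f^{-2}+[f,[f,X]]f^{-3}-\dots
\]
the weights of the terms tend to $-\infty$. So each element of $\mathcal A$ equals some $Xf^{-l}$, up to terms of arbitrarily low weight. In particular its symbol lies in $\C[x,y,h^{-1}]$, where we use the identification \eqref{sym}.

Let $Y\in\mathcal A$ have weight $w>-d$ and symbol $\phi$. The element
\[
Y'=a[\partial,xY]-b[x,\partial Y]
\]
has zero trace. Its symbol is $a(x\phi)_x+b(y\phi)_y=(w+d)\phi$. Thus $Y-Y'/(w+d)$ has the same trace as $Y$ and a lower weight. So we may assume that $w\leqslant-d$.

If $w<-d$, the trace is zero, because $\theta^{-1}$ has weight $-d$. If $w=-d$, then $\phi$ is a linear combination of the functions
\[
x^{b\alpha-1}y^{a\beta-1}h^{-\alpha-\beta},\qquad\alpha,\beta\geqslant1 .
\]
The trace is the residue of $u^{-d}\phi\,dv$ at $v=0$. Substitute $z=(1-v/a)^a$. For each of the functions above, the residue becomes
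\[
-\operatorname*{Res}_{z=1}\frac{z^{\beta-1}dz}{(z-1)^{\alpha+\beta}}=0 .
\]
\textbf{Lemma 5 is proved.}

\stm{Proof of Theorem 1.} By assumption $s>1$. By Lemma 4, $|\lambda|$ is the maximal size of the partition of a line bundle. Suppose that $|\lambda'|=|\lambda|$, and let $G$ be as in Lemma 4. We show that $c(\lambda')=c(\lambda)$.

Let $G_0\in\C((t))[\partial_t]$ be the monic operator of order $m$ with kernel $V_D$. It has a regular singularity at $t=0$, and
\[
G_0=t^{-m}\big(P_D(\vartheta)+t(\dots)\big),\qquad P_D(\vartheta)=\prod_{j\in E_D}(\vartheta-j).
\]
Divide $\widetilde G$ by $G_0$ from the right in $\mathcal D$, one power of $u$ at a time. The remainder is a differential operator of order less than $m$. It annihilates the $m$-dimensional space $V_D$, so it is zero. Thus
\[
\widetilde G=NG_0,\qquad N\in\mathcal D .
\]
By Lemma 1, the symbols of $\widetilde G$ and $G_0$ are both proportional to $(u^{-s}\theta)^m$. So $N$ has weight 0 and a constant symbol. After rescaling $G$, this symbol is $1$.

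Put $X=x\partial$ and $Z=\widetilde XN$. Then $Z$ belongs to $\mathcal D$, has weight $d$, and has the symbol \eqref{kappa}. Hence
\[
Z=\sum_{j\geqslant-d}u^jZ_j(\theta),\qquad Z_j\in\C\ \text{ for }j<0,\qquad Z_0=\kappa\theta+\kappa_0
\]
with some constant $\kappa_0$.

Suppose that $Z_{-ls}\neq0$ for some $l\geqslant2$. Since $s>1$ is coprime to $d$, we have $ls<d$. There is a monomial of weight $ls$ in $A_1$. Subtracting a multiple of it from $X$ removes $Z_{-ls}$. This changes neither the lower powers of $u$ nor the symbol of $Z$. Doing this in decreasing order of $l$, we may assume that $Z_{-ls}=0$ for all $l\geqslant2$.

By Lemma 5, applied to $XG\in A_1$,
\begin{equation}\label{main}
\Tr\big(Z\,G_0\widetilde f^{-1}\big)=0\qquad\text{for all nonzero } f\in B .
\end{equation}
By Lemma 2, the series $G_0\widetilde f^{-1}$ contains only powers of $t=u^s$. So only the coefficients $Z_j$ with $s\mid j$ enter \eqref{main}.

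First take $f$ of pole order $m+1$. Then $G_0\widetilde f^{-1}$ begins with the term $t(\vartheta^{-1}+O(\vartheta^{-2}))$. So \eqref{main} gives $Z_{-s}=0$.

Now take $f$ of pole order $m$. Then $G_0\widetilde f^{-1}$ contains no negative powers of $t$. By \eqref{m1} and \eqref{m2}, its coefficient of $t^0$ is
\[
\frac{P_D(\vartheta+m)}{P_m(\vartheta+m)}=1+\frac{c(\lambda')-c(\lambda)}{\vartheta^2}+O(\vartheta^{-3}).
\]
Thus \eqref{main} becomes
\[
\kappa s^2\big(c(\lambda')-c(\lambda)\big)=0 .
\]
Since $\kappa\neq0$, all line bundles with a partition of maximal size have the same content.

Finally, let $\mathcal N$ be any line bundle. By the Riemann--Roch theorem, $j$ is a pole order for $\mathcal N$ exactly when $1-j$ is not a pole order for $K_\Gamma\otimes\mathcal N^{-1}$. So these two bundles have transposed partitions. Transposition preserves the size and changes the sign of the content. Hence the common content is zero.

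\noindent\textbf{Theorem 1 is proved.}

\stm{Proof of Theorem 2.} For the trivial bundle we have $n_0=0$ and $e=g$, so $\lambda_1(\mathcal O)=g$. On a Brill--Noether general curve it follows that $\lambda(\mathcal O)=(g)$, and that this partition has maximal size. Its content is $g(g-1)/2\neq0$. By Theorem 1, $\{a,b\}=\{2,3\}$.

\noindent\textbf{Theorem 2 is proved.}

\stm{Proof of Theorem 3.} The automorphism $x\mapsto\partial$, $\partial\mapsto-x$, followed by a rescaling, exchanges the types $(3,2)$ and $(2,3)$. By Theorem 2 we may therefore assume that $(a,b)=(2,3)$. Then $s=1$, $d=5$ and $t=u$. We show that, up to automorphisms of $A_1$, the algebra $B$ is determined by $g+1$ numbers.

The exponential factor of the formal eigenfunctions satisfies
\[
\Phi'/\Phi=x^{3/2}+\beta_1x+\beta_2x^{1/2}+\beta_3+\beta_4x^{-1/2}+\beta_5x^{-1}.
\]
The automorphisms $x\mapsto x+\gamma$ and $\partial\mapsto\partial+\gamma'x+\gamma''$ preserve the type. With their help we make $\beta_1=\beta_2=\beta_3=0$. By Lemma 4, $\beta_5$ is rational. So $\rho$ is defined over $\mathbb Q(\beta_4)$.

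Let $\Lambda\subset\C((u))$ be the $u$-adic closure of the span of all $U\psi_q$. It is invariant under $\rho(B)$. By Lemma 3, the orders of its elements form the set $\cS$. So $\Lambda$ has a unique topological basis
\[
u^j+\sum_{i>j,\ i\notin\cS}\gamma_{ij}u^i,\qquad j\in\cS .
\]
The number of the coefficients $\gamma_{ij}$ is $|\lambda|\leqslant g$.

We claim that $B$ coincides with
\[
B'=\{X\in A_1:\rho(X)\Lambda\subset\Lambda\}.
\]
Let $X\in B'$ have leading form $h^n\phi$, where $\phi$ has weight $w$ and is not divisible by $h$. By \eqref{sym}, $\rho(X)$ has weight $6n+w$ and contains the term $u^{-n-w}\theta^n$. So its lowest term $u^{-j}X_j(\theta)$ satisfies
\[
j\geqslant n+w,\qquad\deg X_j\leqslant n .
\]
The polynomial $X_j$ must vanish on $\cS\setminus(\cS+j)$, and this set has at least $j$ elements. Hence $j\leqslant n$ and $w=0$.

Thus all leading forms in $B'$ are proportional to powers of $h$, and $\dim B'/B\leqslant g$. For every $X\in B'$ there is therefore a nonzero $f\in B$ with $Xf\in B$. So $B'$ is a finite extension of $B$ inside its field of fractions. Since $\Gamma$ is nonsingular, $B'=B$.

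We see that $B$ is cut out by linear equations over the field $\mathbb Q(\beta_4,\gamma_{ij})$. Hence $(\Gamma,p)$ is defined over a field of transcendence degree at most $g+1$.

On the other hand, $B$ is generated by its elements of pole order at most $2g+1$, and these have bounded weight. So the Brill--Noether general curves of type $(2,3)$ form a constructible subset of $\mathcal M_{g,1}$ defined over $\mathbb Q$. All its points have transcendence degree at most $g+1$, so its dimension is at most $g+1$. The complement of its closure in the Brill--Noether general locus is the required open set.

\noindent\textbf{Theorem 3 is proved.}

\begin{thebibliography}{99}
\bibitem{Ad} M. Adler, On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations, Invent. Math. 50 (1979), 219--248.
\bibitem{BC} J. L. Burchnall, T. W. Chaundy, Commutative ordinary differential operators, Proc. London Math. Soc. 21 (1923), 420--440.
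\bibitem{DM} V. N. Davletshina, A. E. Mironov, On commuting ordinary differential operators with polynomial coefficients corresponding to spectral curves of genus two, Bull. Korean Math. Soc. 54 (2017), 1669--1675.
\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France 96 (1968), 209--242.
\bibitem{EH} D. Eisenbud, J. Harris, The Kodaira dimension of the moduli space of curves of genus $\geqslant23$, Invent. Math. 90 (1987), 359--387.
\bibitem{FT} G. Farkas, N. Tarasca, Du Val curves and the pointed Brill--Noether theorem, arXiv:1606.02725.
\bibitem{Gr} P. G. Grinevich, Vector rank of commuting matrix differential operators. Proof of S. P. Novikov's criterion, Math. USSR Izv. 28 (1987), 445--465.
\bibitem{K1} I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, Russian Math. Surveys 32:6 (1977), 185--213.
\bibitem{K2} I. M. Krichever, Commutative rings of ordinary linear differential operators, Funct. Anal. Appl. 12 (1978), 175--185.
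\bibitem{ML} L. Makar-Limanov, Centralizers of rank one in the first Weyl algebra, SIGMA 17 (2021), 052.
\bibitem{Mir} A. E. Mironov, Self-adjoint commuting ordinary differential operators, Invent. Math. 197 (2014), 417--431.
\bibitem{MZ} A. E. Mironov, A. B. Zheglov, Commuting ordinary differential operators with polynomial coefficients and automorphisms of the first Weyl algebra, arXiv:1503.00485.
\bibitem{Mo} O. I. Mokhov, Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients, arXiv:1303.4263.
\bibitem{Mum} D. Mumford, An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), 115--153.
\bibitem{O1} V. Oganesyan, Commuting differential operators of rank 2 with polynomial coefficients, arXiv:1409.4058.
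\bibitem{O2} V. Oganesyan, Matrix commuting differential operators of rank 2, arXiv:1610.02367.
\bibitem{Pf} N. Pflueger, On linear series with negative Brill--Noether number, arXiv:1311.5845.
\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem{Wi} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998), 1--41.
\end{thebibliography}

\end{document}
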